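\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bfm}{\mathbf m}
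\newcommand{\bn}{\mathbf n}
\newcommand{\Mam}{\cM(\ba,\bfm)}
\newcommand{\Rfull}{\widetilde{\cR}^{\mathrm{full}}}
\newcommand{\delbar}{\overline\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pdeg}{pdeg}

\begin{document}

\title[Torelli parameters from loops in the gauge group]{Torelli parameters of Hitchin moduli spaces\\ from loops in the gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fredrickson, Mazzeo, Swoboda and Weiss which computes the periods of the parabolic $SU(2)$ Hitchin moduli spaces on the four-punctured sphere and shows that they fill an open dense subset of the ALG-$D_4$ period domain. A sphere in the moduli space determines a loop in the gauge group. For the spheres we need, this loop is a circle subgroup or a quotient of two such. Stokes' theorem on a disc then turns the periods into the parabolic degree and the residue sum of a line bundle. One computation covers all three K\"ahler forms, all chambers and all complex masses. It also corrects the overall constant in the complex periods.
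\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C=\CP^1$, let $D=p_1+\dots+p_4$ be a divisor of four distinct points, and put $C^\times=C\setminus D$. Weights $\ba\in(0,\frac12)^4$ and complex masses $\bfm\in\C^4$ prescribe singularities along $D$ for the $SU(2)$ Hitchin equations
\begin{equation}\label{eq:HE}
F_A+[\varphi,\varphi^*]=0,\qquad \delbar_A\varphi=0 .
\end{equation}
For generic parameters the moduli space of solutions $\Mam$ is a hyperK\"ahler four-manifold. Its \emph{periods}, or Torelli parameters, are the integrals over $2$-cycles of the K\"ahler form $\omega_I$ and the holomorphic symplectic form $\Omega_I$.

\medskip
\noindent\emph{Earlier work:} Periods classify the ALG gravitational instantons of type $D_4$ with a given model at infinity, and their range is known \cite{CVZ,LL}. Motivated by Boalch's conjecture that these instantons are Hitchin moduli spaces, Fredrickson, Mazzeo, Swoboda and Weiss proved the following two results \cite[Theorems 4.1 and 9.2]{FMSW}. We state them informally for now.

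\begin{thm}[cf.\ Theorem \ref{thm:Torelli}]
In the homology basis attached to any chamber of weights, the periods of $\omega_I$ are explicit affine functions of $\ba$, and those of $\Omega_I$ are explicit linear functions of $\bfm$.
\end{thm}

\begin{thm}[cf.\ Theorem \ref{thm:surj}]
The periods of marked Hitchin moduli spaces form an explicit open dense subset of the ALG-$D_4$ period domain.
\end{thm}

The proof in \cite{FMSW} treats the two forms separately. The periods of $\omega_I$ are computed at $\bfm=\mathbf 0$, using the asymptotics of the metric for the area of a fiber. They are extended to other masses by differentiating the harmonic metric along the $\C^\times$-action. The periods of $\Omega_I$ are converted, through the semiflat structure, into intersection numbers with eight sections. These are found in coordinates in two chambers and carried to the others by the affine Weyl group.

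Two later papers treat more general situations. Dimakis, Fredrickson and Yae \cite{DFY} construct a configuration space in which the parameters vary, renormalize the divergent $L^2$ forms on it, and prove a Duistermaat--Heckman theorem. This expresses the slopes of the periods through a characteristic class; the constant terms need a separate argument. Cao \cite[\S4]{Cao} expresses the periods through characteristic numbers of a universal bundle, by Chern--Weil transgression for $\omega_I$ and by the Liouville form for $\Omega_I$. In either approach the characteristic classes must then be evaluated on a basis.

The proof below obtains both forms, with their slopes and constant terms, from one application of Stokes' theorem in an affine space. It uses no dependence of the harmonic metric on $(\ba,\bfm)$, not even continuity. It needs no four-dimensional Chern--Weil formula, no spectral curves and no asymptotics of the metric. We quote three results about Higgs bundles, all older than \cite{FMSW} and none concerning periods: the constructions of the moduli spaces (Theorems \ref{thm:quotient} and \ref{thm:extended}) and the shape of the nilpotent cone (Theorem \ref{thm:cone}). As in \cite{FMSW}, the ALG property of the metric is not addressed. One overall constant differs from the printed statement; see Remark \ref{rem:constant}.

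\subsection{Fixed data}
Fix a smooth rank two bundle $E\to C$ with $\det E=\cO(-D)$, and lines $\ell_j\subset E_{p_j}$. A \emph{Higgs pair} with masses $\bfm$ consists of a holomorphic structure $\delbar_E$ inducing the given one on $\det E$, and a trace-free holomorphic map $\varphi:E\to E\otimes K_C(D)$ whose residue at $p_j$ acts on $\ell_j$ by $m_j$. For a line subbundle $L$, put $J(L)=\{j:L_{p_j}=\ell_j\}$ and
\[
\pdeg L=\deg L+\sum_{j\in J(L)}(1-\alpha_j)+\sum_{j\notin J(L)}\alpha_j .
\]
The pair is \emph{stable} if $\pdeg L<0$ for every $\varphi$-invariant holomorphic $L$. Let $G$ be the group of smooth determinant one automorphisms of $E$ which preserve the $\ell_j$, modulo $\pm1$. Then $\Mam$ is the space of stable pairs modulo $G$.

For $J\subset\{1,2,3,4\}$ define
\[
K_J=\sum_{j\in J}\alpha_j-\sum_{j\notin J}\alpha_j+\Bigl\lfloor\frac{|J^c|-|J|}{4}\Bigr\rfloor,\qquad
M_J=\sum_{j\in J}m_j-\sum_{j\notin J}m_j,\qquad
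d_J=-1-\Bigl\lfloor\frac{|J|}2\Bigr\rfloor .
\]
The constant term of $K_J$ equals $1-\lceil|J|/2\rceil$, so
\begin{equation}\label{eq:pdeg}
\pdeg L=\deg L-d_J-K_J\qquad\text{for } J=J(L).
\end{equation}
The set of \emph{generic} parameters is
\[
\cR=\bigl((0,\tfrac12)^4\times\C^4\bigr)\setminus\bigcup_J\{K_J\in\Z,\ M_J=0\}.
\]
It is connected and simply connected, since we remove finitely many affine subspaces of codimension three from a convex open set. A \emph{chamber} is a component of $\{\ba:(\ba,\mathbf 0)\in\cR\}$.

\subsection{HyperK\"ahler preliminaries}
Fix $(\ba,\bfm)\in\cR$. Near $p_j$ choose a holomorphic coordinate $z=|z|e^{i\theta}$ centered at $p_j$, and a smooth frame $e_1,e_2$ with $e_1(p_j)\in\ell_j$ and $e_1\wedge e_2=z$. Choose a Hermitian metric on $E|_{C^\times}$ which induces the standard metric on $\cO(-D)\subset\cO$ and makes $|z|^{\alpha_j-1}e_1,\ |z|^{-\alpha_j}e_2$ a unitary frame near $p_j$. In that frame the \emph{model solution} of \eqref{eq:HE} is
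\begin{equation}\label{eq:model}
d_A=d+i\diag(1-\alpha_j,\alpha_j)\,d\theta,\qquad \varphi=\diag(m_j,-m_j)\,\frac{dz}{z}.
\end{equation}

Give $C^\times$ cylindrical ends. Let $L^2_{k,\delta}$ be the Sobolev space whose measure carries the weight $|z|^{-\delta}$ on the ends, with $\delta>0$ small. Let $\cC$ be the affine space of pairs $(A,\varphi)$ of local class $L^2_1$ which differ from \eqref{eq:model} on the ends by terms in $L^2_{1,\delta}$. Here $A$ is a unitary connection, trivial on the determinant, and $\varphi$ is a trace-free endomorphism-valued $(1,0)$-form. Let $\cG^\C$ be the group of determinant one automorphisms of local class $L^2_2$ which differ on each end from a constant diagonal matrix by a term in $L^2_{2,\delta}$, modulo $\pm1$. It acts affinely on $\cC$ by $g\cdot(\delbar_A,\varphi)=(g\delbar_Ag^{-1},g\varphi g^{-1})$. Let $\cG$ be its unitary subgroup.

Passing from $e_1,e_2$ to the unitary frame multiplies the upper right entry of a matrix by $|z|^{1-2\alpha_j}$ and the lower left entry by $|z|^{2\alpha_j-1}$. A smooth endomorphism preserving $\ell_j$ has lower left entry $O(|z|)$. In the unitary frame it is therefore constant diagonal up to $O(|z|^{\min(2\alpha_j,1-2\alpha_j)})$, with all cylindrical derivatives. Hence $G\subset\cG^\C$, and Higgs pairs with masses $\bfm$ are points of $\cC$ through their Chern connections. Both inclusions are continuous.

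Write $\Phi=\varphi-\varphi^*$. In the normalization of \cite[\S1.2 and Appendix A]{FMSW}, the symplectic forms on $\cC$ are the constant forms
\begin{equation}\label{eq:forms}
\begin{aligned}
\omega_I(v_1,v_2)&=\int_{C^\times}\Tr\bigl(-\dot A_1\wedge\dot A_2+\dot\Phi_1\wedge\dot\Phi_2\bigr),\\
\Omega_I(v_1,v_2)&=2i\int_{C^\times}\Tr\bigl(\dot A_1^{0,1}\wedge\dot\varphi_2-\dot A_2^{0,1}\wedge\dot\varphi_1\bigr).
\end{aligned}
\end{equation}
We combine them into one form $\varpi=(\omega_I,\Omega_I)$ with values in $\R\times\C$. The next statement is the Kobayashi--Hitchin correspondence together with the definition of the hyperK\"ahler structure.

\begin{thm}[\cite{Sim,Kon,Nak}; see {\cite[\S3]{CFW}} for these function spaces]\label{thm:quotient}
Let $(\ba,\bfm)\in\cR$ and let $\delta>0$ be small. The union $\cC^s\subset\cC$ of the $\cG^\C$-orbits of stable Higgs pairs is a principal $\cG^\C$-bundle over $\Mam$. The solutions of \eqref{eq:HE} form a smooth principal $\cG$-subbundle $\cZ\subset\cC^s$. The restriction of $\varpi$ to $\cZ$ is the pullback of the pair of forms $(\omega_I,\Omega_I)$ on $\Mam$.
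\end{thm}

\subsection{Why loops?}
A sphere in $\cZ/\cG$ lifts to a disc in $\cZ$ whose boundary is traced out by a loop in $\cG$. Since $\varpi$ is exact on $\cC$, we may replace the disc by any other with the same boundary, even one that leaves $\cZ$. If the loop is a circle subgroup, we use a cone with vertex at a reducible configuration. The period is then $2\pi$ times the moment map at the vertex, where the equations are abelian.

This principle is classical in finite dimensions. It underlies Weinstein's action homomorphism \cite{Wei}, and it is a case of the description of reduced symplectic classes by equivariant cohomology \cite{AB}. What we add is its application here, and the identification of the loops in Proposition \ref{prop:loops}. For $\omega_I$ at $\bfm=\mathbf 0$, parabolic degrees already arise in \cite[\S5.1]{FMSW}, by an observation of Yae, as critical values of the Hamiltonian for $\varphi\mapsto e^{it}\varphi$. That circle does not act on $\Mam$ when $\bfm\ne\mathbf 0$, but circles of gauge transformations act on $\cC$ for all parameters.

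\subsection{Organization of the paper}
\begin{enumerate}
\item[\S\ref{sec:family}] We define parallel transport and the loop attached to a sphere.
\item[\S\ref{sec:cone}] We find these loops in the nilpotent cone.
\item[\S\ref{sec:Torelli}] We state the period formulas.
\item[\S\ref{sec:integrals}] We prove them.
\item[\S\ref{sec:surj}] We determine which periods occur.
\end{enumerate}

\section{The family of moduli spaces}\label{sec:family}

\subsection{Parallel transport}
We start from the moduli space with varying masses.

\begin{thm}[\cite{Yok}, {\cite[\S3]{CFW}}]\label{thm:extended}
Let $\ba$ lie in a chamber. The stable Higgs pairs with arbitrary masses, modulo $G$, form a complex manifold $\cP_0(\ba)$ with local universal families. The map $\bfm:\cP_0(\ba)\to\C^4$ is a holomorphic submersion, and the Hitchin map $-\det\varphi:\cP_0(\ba)\to H^0(K_C^2(2D))$ is proper.
\end{thm}

Let $\cX\to\cR$ be the union of the spaces $\Mam$. Each point of $\cR$ has a neighborhood $U'\times U$, a product of balls, such that for every $J$ either $K_J$ takes no integer value on $U'$ or $M_J$ has no zero on $U$. If $L$ is a $\varphi$-invariant holomorphic line subbundle, the residue theorem for $\varphi|_L$ gives $M_{J(L)}=0$. So by \eqref{eq:pdeg}, for masses in $U$, stability does not depend on $\ba\in U'$. Thus
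\[
\cX|_{U'\times U}=U'\times\cP_0(\ba')|_U
\]
for any $\ba'\in U'$ lying in a chamber. This defines the smooth structure of $\cX$.

The next proposition is needed to compare homology classes for different parameters. The method of proof, by homogeneity and properness, is also the one used in \cite{DFY}.

\begin{prop}\label{prop:bundle}
The map $\cX\to\cR$ is a smooth fiber bundle, and the class $F$ of a regular Hitchin fiber is parallel.
\end{prop}

\begin{proof}
It suffices to trivialize $\cP_0(\ba')$ over a ball $U$. Let $q_0$ span $H^0(K_C^2(D))$, and let $q_j\in H^0(K_C^2(D+p_j))$ have leading term $dz^2/z^2$ at $p_j$. Write $-\det\varphi=\beta q_0+\sum m_j^2q_j$. The map $(\bfm,\beta):\cP_0(\ba')\to\C^5$ is proper, and $\varphi\mapsto\zeta\varphi$ sends $(\bfm,\beta)$ to $(\zeta\bfm,\zeta^2\beta)$.

Where $\bfm=\mathbf 0$ and $\beta\neq0$, the generator of this action is annihilated by $d\bfm$ but not by $d\beta$. So $(\bfm,\beta)$ is a submersion there. Its critical values form a closed invariant set missing $(\mathbf 0,1)$, and therefore satisfy $|\beta|\le c|\bfm|^2$ for some $c$. By a partition of unity, each constant vector field on $U$ has a lift which annihilates $\beta$ where $|\beta|$ is large. Then $\beta$ is bounded along each integral curve, so by properness the curve exists as long as its projection stays in $U$. These flows trivialize the family, and they carry Hitchin fibers with $|\beta|$ large to Hitchin fibers.
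\end{proof}

Since $\cR$ is simply connected, parallel transport identifies all the groups $H_2(\Mam,\Z)$, with their intersection forms, with a single lattice $\Lambda$.

\subsection{The loop of a sphere}
Write $S^2=\DD/\partial\DD$, where $\DD\subset\C$ is the closed unit disc. Let $f$ be a map from $S^2$ to the base of a principal bundle with path connected group $H$ acting on the left. Lift $f$ to a map $u$ from $\DD$ to the total space, and write
\[
u(e^{it})=\gamma(t)\cdot u(1),\qquad 0\le t\le2\pi .
\]
The \emph{clutching class} $c(f)=[\gamma]\in\pi_1(H)$ depends only on the free homotopy class of $f$, and is natural under extension of the structure group. Recall that pointwise multiplication of loops induces the addition in $\pi_1(H)$.

The groups $G$, $\cG$ and $\cG^\C$ are path connected. Indeed, an element can be deformed to equal the identity near $D$, and then everywhere, because $SU(2)$ and $SL(2,\C)$ are $2$-connected.

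Let $\cQ$ be the space of stable triples $(\ba,\delbar_E,\varphi)$ with parameters in $\cR$, in the $C^\infty$ topology. It is a principal $G$-bundle over $\cX$, for the usual reasons. Smooth trivializations of local universal families give local sections. An isomorphism of stable pairs spans the solution space of a linear elliptic system; with determinant one it is therefore unique up to sign, and depends continuously on the pairs. So every sphere in $\cX$ has a class $c(f)\in\pi_1(G)$, and \emph{this class is unchanged by parallel transport}.

Over a single fiber $\Mam$, both $\cQ$ and $\cZ$ are subbundles of $\cC^s$. Polar decomposition is a deformation retraction of $\cG^\C$ onto $\cG$. Hence the clutching class of $f$ for $\cZ$ is the image of $c(f)$ under
\begin{equation}\label{eq:compare}
\pi_1(G)\longrightarrow\pi_1(\cG^\C)\cong\pi_1(\cG).
\end{equation}

\section{Chambers, the nilpotent cone and its loops}\label{sec:cone}

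In this section $\ba$ lies in a chamber and $\bfm=\mathbf 0$.

\subsection{Chamber structure}
For $|J|$ even we have $K_{J^c}=-K_J$. So the set
\[
\cI=\{J: |J|\text{ even},\ K_J>0\},
\]
called the \emph{even partition set} of the chamber, has four elements. The chamber is \emph{exterior} if $K_{I_0}>0$ for some $I_0$ of odd order, and \emph{interior} otherwise. For $|I_0|$ odd,
\begin{equation}\label{eq:neighbors}
K_{I_0\cup\{j\}}-K_{I_0}=2\alpha_j\quad(j\notin I_0),\qquad
K_{I_0\setminus\{j\}}-K_{I_0}=1-2\alpha_j\quad(j\in I_0).
\end{equation}
In an exterior chamber, $\cI$ therefore consists of the four sets which differ from $I_0$ in one element.

\begin{thm}[{\cite[Theorem 1.2]{Men}}, after \cite{Hau}]\label{thm:cone}
In every chamber, $\cM(\ba,\mathbf 0)$ is the minimal resolution of $(T\times\C)/\{\pm1\}$ for an elliptic curve $T$, and the nilpotent cone $\{\det\varphi=0\}$ is its singular fiber.
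\end{thm}

Thus the cone consists of a central sphere $S_0$ and four disjoint exterior spheres, each meeting $S_0$ transversally in one point. The five spheres have self-intersection $-2$ and form a basis of $\Lambda$. The class $F$ is $2S_0$ plus the sum of the exterior spheres.

\subsection{Fixed points}

\begin{defn}
A \emph{splitting of type $J$} is a smooth decomposition $E=L\oplus L'$ with $\deg L=d_J$, with $\ell_j=L_{p_j}$ for $j\in J$, and with $\ell_j=L'_{p_j}$ for $j\notin J$. Its \emph{loop} in $G$ is
\[
\gamma(t)=\diag(e^{it/2},e^{-it/2}),\qquad 0\le t\le 2\pi .
\]
\end{defn}

Smooth line bundles of equal degree are isomorphic, so any two splittings of type $J$ are related by an element of $G$. As $G$ is connected, their loops define the same class $\gamma_J\in\pi_1(G)$.

The circle acts on $\cM(\ba,\mathbf 0)$ by $\varphi\mapsto e^{it}\varphi$. Its fixed points are Simpson's systems of Hodge bundles. The following list appears in \cite[\S3.2]{FMSW}; we include the proof.

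\begin{lem}\label{lem:fixed}
The fixed points with $\varphi\ne0$ are the pairs given by a holomorphic splitting of a type $J$ with $K_J>0$ and a nonzero Higgs field $\varphi:L'\to L\otimes K_C(D)$. Those of type $J$ form a point if $|J|$ is even and a projective line if $|J|$ is odd. The loop of the splitting satisfies
\begin{equation}\label{eq:rotate}
\gamma(t)\cdot(\delbar_E,\varphi)=(\delbar_E,e^{it}\varphi).
\end{equation}
\end{lem}

\begin{proof}
Take $\zeta\in S^1$ with $\zeta\neq\pm1$. At a fixed point there is a holomorphic automorphism $g$ which preserves the $\ell_j$ and satisfies $g\varphi g^{-1}=\zeta\varphi$. Its eigenvalues are constant, with ratio $\zeta$. Its eigenbundles give a splitting $L\oplus L'$ in which $\varphi$ kills $L$ and maps $L'$ to $L\otimes K_C(D)$, and each $\ell_j$ lies in a summand.

Put $J=J(L)$ and $d=\deg L$. The residue of $\varphi$ must vanish at $p_j$ for $j\notin J$, and is unconstrained for $j\in J$. So $\varphi$ is a nonzero section of a line bundle of degree $2d+2+|J|$, which is therefore nonnegative. Since $L$ is the only invariant line subbundle, stability means $\pdeg L<0$. As $\pdeg L>d+|J|/2$, we get $-2\le 2d+|J|<0$, that is, $d=d_J$. By \eqref{eq:pdeg}, stability now means $K_J>0$. The degree $2d_J+2+|J|$ is $0$ or $1$ according as $|J|$ is even or odd, and two sections give isomorphic pairs exactly when they are proportional. Equation \eqref{eq:rotate} is immediate, and shows that all these pairs are fixed.
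\end{proof}

\subsection{The spheres and their loops}
All fixed points lie in the nilpotent cone. The circle preserves each of the five spheres, so it fixes the four nodes, and hence fixes $S_0$ pointwise. By \eqref{eq:forms} it multiplies $\Omega_I$ by $e^{it}$. It therefore acts with weight one on the tangent line of an exterior sphere at its node. In a suitable holomorphic coordinate on that sphere, the action is $w\mapsto e^{it}w$ and the node is $w=0$. So the fixed locus consists of $S_0$ and the four poles $w=\infty$.

Compare this with Lemma \ref{lem:fixed}. In an interior chamber only four fixed points have $\varphi\neq0$, so $\varphi=0$ on $S_0$ by continuity. In an exterior chamber $S_0$ must be the projective line of type $I_0$; in particular $I_0$ is unique. In both cases the four poles are the fixed points of the types $J\in\cI$. Let $S_J$ be the exterior sphere whose pole has type $J$. With their complex orientations, $S_0$ and the $S_J$ form the \emph{basis of the chamber}, labelled as in \cite{FMSW}.

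\begin{prop}\label{prop:loops}
In an interior chamber, $c(S_J)=\gamma_J$. In an exterior chamber, $c(S_J)=\gamma_J-\gamma_{I_0}$ and $c(S_0)=\gamma_{I_0}$.
\end{prop}

\begin{proof}
Lift the meridian $w\in[0,\infty]$ of $S_J$ to a path $(\delbar_r,\varphi_r)$ in $\cQ$, $0\le r\le1$. Let $g_0(t)$ and $g_1(t)$ be the loops \eqref{eq:rotate} at its two ends, taking $g_0\equiv1$ if $\varphi_0=0$. The map
\[
u(re^{it})=g_0(t)^{-1}\cdot(\delbar_r,e^{it}\varphi_r)
\]
is independent of $t$ at $r=0$, so it is a lift of $S_J$ to $\DD$. On the boundary, $u(e^{it})=g_0(t)^{-1}g_1(t)\cdot u(1)$. Hence $c(S_J)=[g_1]-[g_0]$, as claimed.

In an exterior chamber, let $\psi_0,\psi_1$ be a basis of the Higgs fields $L'\to L\otimes K_C(D)$ for a holomorphic splitting of type $I_0$. Then $u(w)=(\delbar_E,(1-|w|)\psi_0+w\psi_1)$ lifts $S_0$. By \eqref{eq:rotate}, its boundary loop is the loop of the splitting.
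\end{proof}

\section{Torelli theorem for Hitchin moduli spaces}\label{sec:Torelli}

\begin{thm}\label{thm:Torelli}
Fix a chamber, with even partition set $\cI$, and extend its basis over $\cR$ by parallel transport. Let $(\ba,\bfm)$ be any point of $\cR$, and let $J\in\cI$. If the chamber is interior, then
\[
\int_{S_J}\omega_I=4\pi^2K_J,\qquad \int_{S_J}\Omega_I=8\pi^2i\,M_J .
\]
If the chamber is exterior, with odd set $I_0$, then
\begin{align*}
\int_{S_J}\omega_I&=4\pi^2(K_J-K_{I_0}),& \int_{S_J}\Omega_I&=8\pi^2i\,(M_J-M_{I_0}),\\
\int_{S_0}\omega_I&=4\pi^2K_{I_0},& \int_{S_0}\Omega_I&=8\pi^2i\,M_{I_0}.
\end{align*}
In all cases the fiber class $F=2S_0+\sum_{J\in\cI}S_J$ satisfies $\int_F\omega_I=4\pi^2$ and $\int_F\Omega_I=0$.
\end{thm}

\begin{rem}[The constant]\label{rem:constant}
In \cite[Theorem 4.1]{FMSW} the factor $8\pi^2i$ is printed as $2\pi$. For the form \eqref{eq:forms}, which is the one defined there, the correct factor is $8\pi^2i$; the printed formulas hold verbatim for $\Omega_I/(4\pi i)$. An unexplained mismatch of constants is already noted in \cite[Appendix A]{FMSW}. The factor $8\pi^2i$ also occurs in \cite[Proposition 4.3]{Cao} and, up to a phase convention, in \cite{DFY}. The correction does not affect Theorem \ref{thm:surj}, since all the sets in that theorem are invariant under rescaling of the complex coordinates.
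\end{rem}

\section{Integrals of \texorpdfstring{$\omega_I$ and $\Omega_I$}{the symplectic forms}}\label{sec:integrals}

Throughout this section $(\ba,\bfm)\in\cR$ is fixed.

\subsection{The moment map at a reducible configuration}
Let $\xi$ be a smooth section of $\mathfrak{su}(E)$ over $C^\times$ which is constant and diagonal near each puncture. For $x=(A,\varphi)\in\cC$, put
\[
\mu_\xi(x)=\Bigl(-\int_{C^\times}\Tr\xi\bigl(F_A+[\varphi,\varphi^*]\bigr),\ \ 2i\int_{C^\times}\Tr\xi\,\delbar_A\varphi\Bigr).
\]
The integrands lie in $L^2_{0,\delta}\subset L^1$, because the model solves \eqref{eq:HE}. Clearly $\mu_\xi=0$ on $\cZ$.

The vector field generated by $\xi$ is $\xi\cdot x=(-d_A\xi,[\xi,\varphi])$. For a tangent vector $v=(\dot A,\dot\varphi)$, integration by parts in \eqref{eq:forms} gives
\begin{align*}
\omega_I(\xi\cdot x,v)&=\int_{C^\times}\Tr\xi\bigl(-d_A\dot A+\Phi\wedge\dot\Phi+\dot\Phi\wedge\Phi\bigr),\\
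\Omega_I(\xi\cdot x,v)&=2i\int_{C^\times}\Tr\xi\bigl(\delbar_A\dot\varphi+[\dot A^{0,1},\varphi]\bigr).
\end{align*}
There are no boundary terms, since both sides are continuous in $v\in L^2_{1,\delta}$ and compactly supported $v$ are dense. As $\Phi\wedge\Phi=-[\varphi,\varphi^*]$, this is the usual moment map identity
\begin{equation}\label{eq:moment}
d\mu_\xi(v)=\varpi(\xi\cdot x,v)\qquad\text{on all of }\cC .
\end{equation}

\begin{lem}\label{lem:vertex}
For every $J$ there are a section $\xi_J$ as above and a point $x_J\in\cC$ with the following properties. The loop $\exp(t\xi_J)$, $0\le t\le2\pi$, lies in $G\cap\cG$, represents $\gamma_J$ and fixes $x_J$. Moreover
\[
\mu_{\xi_J}(x_J)=(2\pi K_J,\ 4\pi i\,M_J).
\]
\end{lem}

\begin{proof}
Choose a smooth line subbundle $L\subset E$ which equals $\C e_1$ near $p_j$ for $j\in J$, and $\C e_2$ near $p_j$ for $j\notin J$. Modifying $L$ in a disc away from $D$ changes its degree by any desired integer, so we may take $\deg L=d_J$. Then $L\oplus L^\perp$ extends over $D$ to a splitting of type $J$. Put $\xi_J=\frac i2\diag(1,-1)$ in this splitting.

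Let $x_J\in\cC$ be any smooth pair which is diagonal in this splitting and equals \eqref{eq:model} near $D$. It is fixed by $\exp(t\xi_J)$. Write $F_A=\diag(F_L,-F_L)$ and $\varphi=\diag(\eta,-\eta)$; then $[\varphi,\varphi^*]=0$. Near $p_j$, the connection form on $L$ and the form $\eta$ are
\[
i(1-\alpha_j)\,d\theta\ \text{ and }\ m_j\frac{dz}z\quad(j\in J),\qquad\quad
i\alpha_j\,d\theta\ \text{ and }\ {-m_j}\frac{dz}z\quad(j\notin J).
\]
Cutting off the $d\theta$ terms gives a smooth connection on $L\to C$, whose curvature computes $\deg L$. So Stokes' theorem and \eqref{eq:pdeg} give
\[
\frac i{2\pi}\int_{C^\times}F_L=\pdeg L=-K_J,\qquad \int_{C^\times}d\eta=-2\pi i\,M_J .
\]
Therefore $\mu_{\xi_J}(x_J)=\bigl(-i\int F_L,\ -2\int d\eta\bigr)=(2\pi K_J,\ 4\pi i\,M_J)$.
\end{proof}

\subsection{The period of a sphere}

\begin{prop}\label{prop:period}
Let $f:S^2\to\Mam$ be smooth, with $c(f)=\sum_Jn_J\gamma_J$. Then
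\[
\int_{S^2}f^*(\omega_I,\Omega_I)=\sum_Jn_J\,\bigl(4\pi^2K_J,\ 8\pi^2i\,M_J\bigr).
\]
\end{prop}

\begin{proof}
The constant form $\varpi$ has a primitive $\lambda$ on the affine space $\cC$. Lift $f$ to a smooth disc $u:\DD\to\cZ$, and write $u(e^{it})=\gamma(t)\cdot x$ with $x=u(1)$. By \eqref{eq:compare} and Lemma \ref{lem:vertex},
\[
[\gamma]=\sum_J n_J\,[\exp(t\xi_J)]\quad\text{in }\pi_1(\cG).
\]
The orbit $\cG\cdot x$ is a fiber of $\cZ\to\Mam$, so $\varpi$ vanishes on it. Thus the pullback of $\lambda$ under $g\mapsto g\cdot x$ is a closed form on $\cG$, and
\[
\int_{S^2}f^*(\omega_I,\Omega_I)=\int_\DD u^*\varpi=\int_{\gamma\cdot x}\lambda=\sum_Jn_J\int_{\exp(t\xi_J)\cdot x}\lambda .
\]
The circle $\exp(t\xi_J)\cdot x$ bounds the cone
\[
s(r,t)=\exp(t\xi_J)\cdot\bigl(x_J+r(x-x_J)\bigr),\qquad 0\le r\le1,
\]
with vertex $s(0,t)=x_J$. Since $\partial_ts=\xi_J\cdot s$, equation \eqref{eq:moment} gives $\varpi(\partial_rs,\partial_ts)=-\partial_r\,\mu_{\xi_J}(s)$. Also $\mu_{\xi_J}(s(1,t))=0$, because $s(1,t)\in\cZ$. Hence
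\[
\int_{\exp(t\xi_J)\cdot x}\lambda=\int_0^{2\pi}\!\!\int_0^1\varpi(\partial_rs,\partial_ts)\,dr\,dt=2\pi\,\mu_{\xi_J}(x_J),
\]
and Lemma \ref{lem:vertex} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Torelli}]
Use Proposition \ref{prop:bundle} to transport the spheres of the chamber to $\Mam$ along a path in $\cR$. This is a homotopy in $\cX$, so their clutching classes are still those of Proposition \ref{prop:loops}. Proposition \ref{prop:period} now gives all the displayed formulas.

Since $F$ is parallel, its periods can be computed in the basis of any one chamber. Take the exterior chamber with $I_0=\{1\}$. By \eqref{eq:neighbors}, the $\omega_I$-periods of $S_0$ and of the exterior spheres are $4\pi^2$ times
\begin{equation}\label{eq:simple}
\alpha_1-\alpha_2-\alpha_3-\alpha_4,\qquad 1-2\alpha_1,\qquad 2\alpha_2,\qquad 2\alpha_3,\qquad 2\alpha_4 .
\end{equation}
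The $\Omega_I$-periods are $8\pi^2i$ times the linear parts of these functions, evaluated at $\bfm$. Twice the first function plus the other four is the constant $1$. So $F$ has periods $(4\pi^2,0)$.
\end{proof}

\section{Affine \texorpdfstring{$D_4$}{D4} reflections and surjectivity}\label{sec:surj}

Call a class in $\Lambda$ a \emph{root} if it has self-intersection $-2$. The ALG-$D_4$ \emph{period domain} $\cP$, for fiber area $4\pi^2$, is the set of homomorphisms $p=(p_\R,p_\C):\Lambda\to\R\times\C$ which satisfy $p(F)=(4\pi^2,0)$ and vanish on no root. Evaluation on the four exterior classes of a basis identifies it with the domain in $(\R\times\C)^4$ used in \cite{FMSW}. By Theorem \ref{thm:Torelli}, the period map $\cT$ extends from $\cR$ to an affine map on $\R^4\times\C^4$.

Let $X$ be a fixed space $\cM(\ba,\mathbf 0)$ in the chamber $I_0=\{1\}$. A \emph{marking} of $\Mam$ is a diffeomorphism $X\to\Mam$ preserving the orientation and the fiber class. On homology it differs from parallel transport by an isometry $\sigma$ of $\Lambda$ fixing $F$, and the marked space has periods $\cT(\ba,\bfm)\circ\sigma$. Following \cite[Definition 9.1]{FMSW}, put
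\begin{align*}
\Rfull&=(\R^4\times\C^4)\setminus\Bigl(\bigcup_J\{K_J\in\Z,\ M_J=0\}\cup\bigcup_j\{2\alpha_j\in\Z,\ m_j=0\}\Bigr),\\
\widetilde\cR&=\Rfull\setminus\bigcup_{j}\ \bigcup_{|J|\text{ odd}}\{2\alpha_j\in\Z,\ K_J\in\Z\}.
\end{align*}
The second set is open and dense in the first, because we remove a locally finite union of affine subspaces of codimension two.

\begin{thm}\label{thm:surj}
The map $\cT:\Rfull\to\cP$ is a bijection. The periods of the marked Hitchin moduli spaces $\Mam$, $(\ba,\bfm)\in\cR$, are exactly the points of $\cT(\widetilde\cR)$.
\end{thm}

As in \cite[\S9]{FMSW}, the markings will come from Dehn twists.

\begin{proof}
\emph{The lattice.} Identify the basis of the chamber $I_0=\{1\}$ with the five independent functions \eqref{eq:simple}. Then $F=1$, and $\Lambda$ becomes the group of functions
\[
S=k+\bn\cdot\ba,\qquad k\in\Z,\quad \bn\in\Z^4,\quad n_1\equiv n_2\equiv n_3\equiv n_4 \pmod 2 .
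\]
Checking on the basis, we find
\[
\cT(\ba,\bfm)(S)=\bigl(4\pi^2(k+\bn\cdot\ba),\ 8\pi^2i\,\bn\cdot\bfm\bigr),\qquad S\cdot S'=-\tfrac12\,\bn\cdot\bn' .
\]
So $\cT$ is a bijection from $\R^4\times\C^4$ to the homomorphisms with $p(F)=(4\pi^2,0)$. The roots are the classes with $|\bn|^2=4$. They fall into three families:
\[
\text{(a) } k\pm2\alpha_j,\qquad \text{(b) } k+K_J,\ |J|\text{ even},\qquad \text{(c) } k+K_J,\ |J|\text{ odd}.
\]
Thus $\cT(\ba,\bfm)$ vanishes on no root exactly when $(\ba,\bfm)\in\Rfull$. This proves the first assertion.

\smallskip
\emph{Marked periods lie in $\cT(\widetilde\cR)$.} Two roots in the same family have even intersection number. Two roots $S,R$ in different families have $S\cdot R=\pm1$. In that case the reflected root $\sigma_R(S)=S+(S\cdot R)R$ has odd intersection number with both $S$ and $R$, so it lies in the remaining family. Consequently, if $p_\R$ vanishes on roots from two families, then it vanishes on roots from all three.

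By definition, $p\in\cP$ lies outside $\cT(\widetilde\cR)$ exactly when $p_\R$ vanishes on a root from (a) and on a root from (c). Hence
\begin{equation}\label{eq:image}
\cT(\widetilde\cR)=\{p\in\cP:\ \text{no two roots in }\ker p_\R\text{ have intersection number }\pm1\}.
\end{equation}
This set is invariant under all isometries of $\Lambda$ fixing $F$. It contains $\cT(\cR)$, because $0<2\alpha_j<1$ on $\cR$. So it contains all marked periods.

\smallskip
\emph{Every point of $\cT(\widetilde\cR)$ occurs.} Let $p$ lie in \eqref{eq:image}. If $p_\R$ vanishes on a root from (a), then it vanishes on no root from (b). In that case replace $p$ by $p\circ\sigma_R$ for a root $R$ from (c); this reflection maps (a) into (b). We now have $p=\cT(\ba,\bfm)$ with no $2\alpha_j$ an integer. Composition with the reflection in the root $2\alpha_j-k$ replaces $(\alpha_j,m_j)$ by $(k-\alpha_j,-m_j)$. These reflections move each $\alpha_j$ into $(0,\frac12)$, and the points of $\Rfull$ with such weights are the points of $\cR$. So the original $p$ equals $\cT(\ba,\bfm)\circ\sigma$, where $(\ba,\bfm)\in\cR$ and $\sigma$ is a product of reflections in roots.

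The roots form the affine root system of type $D_4$, with simple roots \eqref{eq:simple}. So $\sigma$ is a product of reflections in the five embedded spheres of $X$ \cite[\S4.3]{Hum}. By the Picard--Lefschetz formula, the reflection in an embedded sphere of self-intersection $-2$ is induced by the Dehn twist along it, an orientation-preserving diffeomorphism \cite{Sei}. Composing these twists with parallel transport gives a marking of $\Mam$ with periods $p$.
\end{proof}

\end{document}
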